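\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{sectsty}
\allsectionsfont{\normalfont\scshape\centering}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fq}{\mathbb{F}_q}
\newcommand{\fqq}{\mathbb{F}_{q^2}}
\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Fcal}{\mathcal{F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\heading}[1]{\par\bigskip\noindent{\large\textbf{#1}}\par\nopagebreak\medskip}

\title{\Large NORMS OF SINGULAR MODULI OF DRINFELD MODULES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $q\geq 5$ be a prime power. We give a short proof that no singular modulus of a rank 2 Drinfeld $\fq[t]$-module is an algebraic unit. This contains Ran's finiteness theorem for odd $q>5$. An elementary count of reduced lattices takes the place of the theory of heights.
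\end{abstract}

\tableofcontents

\section{Introduction}

The $j$-invariants of complex elliptic curves with complex multiplication, or \textit{singular moduli}, are algebraic integers. Habegger \cite{hab} showed that only finitely many of them are units, by comparing an upper and a lower bound for the Weil height of such a unit.

Now let $A=\fq[t]$. From here on, a singular modulus is the $j$-invariant of a rank 2 Drinfeld $A$-module of generic characteristic with complex multiplication (CM). It is integral over $A$, and we call it a \textit{unit} if its inverse is integral too. Ran \cite{ran} obtained the following analogue of Habegger's result.

\begin{thm}[Ran]\label{ranthm}
For each odd $q>5$, only finitely many singular moduli are units.
\end{thm}

Ran's lower bound for the height requires minimal models, Taguchi heights, an analogue of the isogeny formula of Nakkajima and Taguchi, Wei's Colmez-type formula \cite{wei}, and Ihara's estimate for Euler--Kronecker constants. Angl\`es, Armana, Bosser and Pazuki \cite{aabp} independently proved finiteness for every $q$, with an effective bound on the discriminant. They too use the Taguchi height and Wei's work, along with estimates for class numbers. We need none of these tools, and we reach a stronger conclusion. Our main theorem is the following.

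\begin{thm}\label{main}
If $q\geq 5$, then no singular modulus is a unit.
\end{thm}

We prove it by bounding a norm from below. Let $J$ be a singular modulus with CM by an order $\Ocal$ of an imaginary quadratic field $K$. Write $\Nm(J)$ for the norm of $J$ from $K(J)$ to $K$, and $\deg x=\log_q|x|$, where $|\cdot|$ is the absolute value at $\infty$. If $J$ is a unit, then $\deg\Nm(J)=0$.

\begin{thm}\label{normthm}
Let $q\geq5$ and $J\neq0$. Then $\deg\Nm(J)>0$. If $\infty$ is inert in $K$ and $\delta$ is the discriminant of $\Ocal$, then
$$\deg\Nm(J)>(q-5)\sqrt{|\delta|}.$$
\end{thm}

Only the inert case needs an idea. Put $e=\frac12\deg\delta$, and let $N(n)$ count the reduced primitive quadratic forms attached to $\Ocal$ whose first coefficient is monic of degree $n$. The forms with $n<e$ give the large conjugates of $J$, and these contribute exactly $qS$ to $\deg\Nm(J)$, where
$$S=\sum_{m=1}^{e}q^mN(e-m).$$
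By Liouville's inequality, the other conjugates contribute at least $-eN(e)$. We do not need to know the size of $S$ or of $N(e)$, because we can compare them directly. Removing one prime power from the first coefficient of a form gives $eN(e)\leq5S$, so the large conjugates win.

The device behind this comparison is classical in the theory of non-negative multiplicative functions; see Hall \cite{hall} and Halberstam and Richert \cite{hr}. Our contribution is to notice that it settles the present problem. The formulas for $|j(z)|$ are due to Brown \cite{brown} and, for even $q$, to Hsia and Yu \cite{hy}. Liouville's inequality is used in \cite{ran}, and appears in the form we need in \cite[Section 2.3]{aabp}. The reduction theory is standard, and can be found in \cite[Section 2.2]{aabp}. We include proofs of all of these. From the theory of Drinfeld modules we quote only analytic uniformization and the main theorem of complex multiplication.

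For elliptic curves, the statement corresponding to Theorem \ref{main} is due to Bilu, Habegger and K\"uhne \cite{bhk}, and Li \cite{li} found a second proof. For Drinfeld modules, the existence of singular units was left open in \cite{aabp}, and it is still described as open in the recent paper of Baker, Pazuki and P\'erez-Pi\~na \cite{bpp}.

The argument is divided into three parts.
\begin{itemize}
\item Section 2 states the two quoted results and computes $|j(z)|$.
\item Section 3 lists the reduced lattices with a given CM order and proves $eN(e)\leq 5S$.
\item Section 4 proves Theorems \ref{normthm} and \ref{main}. It ends with a short supplement that recovers the finiteness theorem of \cite{aabp} for the remaining values $q=2,3,4$.
\end{itemize}

\section{Lattices and the $j$-function}

Let $k=\fq(t)$ and $k_\infty=\fq((1/t))$. Let $\Cinf$ be the completed algebraic closure of $k_\infty$, with $|t|=q$. Unless we say otherwise, $q$ is any prime power.

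\heading{Uniformization and complex multiplication}

A \textit{lattice} is a discrete $A$-submodule $\Lambda\subset\Cinf$ of rank 2. We recall the uniformization theorem \cite[Chapter 4]{goss}. The function
$$\exp_\Lambda(X)=X\prod_{0\neq\lambda\in\Lambda}(1-X/\lambda)$$
is $\fq$-linear with kernel $\Lambda$. It satisfies $\exp_\Lambda(tX)=\phi_t(\exp_\Lambda(X))$ for a polynomial $\phi_t(X)=tX+gX^q+\Delta X^{q^2}$ with $\Delta\neq0$. Every rank 2 Drinfeld module $\phi$ over $\Cinf$ arises in this way, and its endomorphism ring is $\End(\Lambda)=\{x\in\Cinf:x\Lambda\subset\Lambda\}$. Two lattices have the same invariant $j(\Lambda)=g^{q+1}/\Delta$ if and only if they are homothetic. We write $j(z)=j(A+Az)$.

In the CM case, $\End(\Lambda)$ is an order in a quadratic extension $K/k$ that is \textit{imaginary}, meaning that $\infty$ is ramified or inert in $K$.

\begin{thm}[{\cite{hayes}, \cite[Section 4]{gek}; see also \cite[Section 2.2]{aabp}}]\label{cm}
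Let $\Ocal$ be an order in an imaginary quadratic field $K\subset\Cinf$. The values $j(\Lambda)$ with $\End(\Lambda)=\Ocal$ are integral over $A$ and separable over $K$, and they form one full set of conjugates over $K$.
\end{thm}

If $J$ is one of these values, then
\begin{equation}\label{norm}
\deg\Nm(J)=\sum_{[\Lambda]}\deg j(\Lambda),
\end{equation}
where $[\Lambda]$ runs over the homothety classes with $\End(\Lambda)=\Ocal$. Since $K$ has one infinite place, $|x|^2=|\mathrm{N}_{K/k}(x)|$ for $x\in K$. So the non-zero integral elements of $K$ satisfy $|x|\geq1$, and the units satisfy $|x|=1$. In particular, the sum (\ref{norm}) vanishes if $J$ is a unit.

\heading{The size of $j(z)$}

\begin{defn}
A lattice is \textit{reduced} if $1$ is one of its shortest non-zero vectors. The \textit{fundamental domain} is
$$\Fcal=\{z\in\Cinf:\ |z|\geq1\text{ and }|xz+y|=\max(|xz|,|y|)\text{ for all }x,y\in k_\infty\}.$$
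\end{defn}

Dividing by a shortest vector shows that every lattice is homothetic to a reduced one.

\begin{lem}\label{red}
The reduced lattices are exactly the lattices $A+Az$ with $z\in\Fcal$.
\end{lem}

\begin{proof}
These lattices are clearly reduced. Conversely, a shortest vector is primitive, so a reduced lattice has a basis $1,z$. Take $z$ shortest in $z+A$. Given $y\in k_\infty$, choose $a\in A$ with $|y-a|<1$. As $|z+a|\geq|z|\geq1$, we get $|z+y|=|z+a|\geq|z|$. Hence $|z+y|=\max(|z|,|y|)$, and $z\in\Fcal$.
\end{proof}

\begin{lem}[Brown, Hsia--Yu]\label{size}
Let $z\in\Fcal$.
\begin{enumerate}
\item If $|z|>1$, then $\deg j(z)>0$. If moreover $n=\deg z$ is an integer, then $\deg j(z)=q^{n+1}$.
\item If $|z-u|<1$ for some $u\in\fqq\setminus\fq$, then $|j(z)|=q^q|z-u|^{q+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\Lambda=A+Az$, $c=\exp_\Lambda(1/t)$ and $w=\exp_\Lambda(z/t)/c$. The product defining $\exp_\Lambda$ gives
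$$w=z\prod_{(x,y)\in A^2\setminus\{0\}}r_{x,y}(z),\qquad r_{x,y}(z)=\frac{t(xz+y)-z}{t(xz+y)-1}.$$
The polynomial $c^{-1}\phi_t(cX)$ has linear term $tX$, and its $q^2$ distinct roots form the set $\fq+\fq w$. With $s=(w^q-w)^{q-1}$, the same set is annihilated by
$$(X^q-X)^q-s(X^q-X)=X^{q^2}-(1+s)X^q+sX.$$
So $c^{-1}\phi_t(cX)$ is $t/s$ times this polynomial. Conjugation by $c$ does not change $g^{q+1}/\Delta$, and therefore
\begin{equation}\label{jw}
j(z)=t^q(1+s)^{q+1}/s^q.
\end{equation}

(1) Let $n=\deg z>0$. For $\lambda=xz+y\neq0$ we have $|t\lambda-1|=|t\lambda|$ and $|t\lambda-z|=|(tx-1)z+ty|=\max(|t\lambda|,|z|)$. Hence
$$\deg w=n+\sum_{0\neq\lambda\in\Lambda}\max(0,\,n-1-\deg\lambda)>0,$$
and (\ref{jw}) gives $\deg j(z)=q+q(q-1)\deg w>0$. Only $\lambda\in A$ contribute to the sum. If $n$ is an integer, we get
$$\deg w=n+\sum_{i=0}^{n-1}\#\{0\neq\lambda\in A:\deg\lambda<i\}=\sum_{i=0}^{n-1}q^i,$$
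so $\deg j(z)=q^{n+1}$.

(2) Here $|z|=1$, all the factors $r_{x,y}(z)$ and $r_{x,y}(u)$ have absolute value 1, and
$$|r_{x,y}(z)-r_{x,y}(u)|=\frac{|z-u|\,|tx+ty-1|}{|t(xz+y)-1|\,|t(xu+y)-1|}\leq\frac{|z-u|}{q}.$$
The lattice $A+Au=\fqq[t]$ is invariant under multiplication by $u$, so its exponential commutes with multiplication by $u$. This means that $\prod r_{x,y}(u)=1$. Comparing the two products, we obtain $|w-z|\leq|z-u|/q$, and thus $|w-u|=|z-u|<1$. It follows that $|w^q-w|=|u^q-u|=1$. Hence $|s|=1$ and
$$|1+s|=\frac{|w^{q^2}-w|}{|w^q-w|}=|(w-u)^{q^2}-(w-u)|=|z-u|.$$
Now apply (\ref{jw}).
\end{proof}

\section{Arithmetic of reduced lattices}

In this section $\Ocal$ is an order in a quadratic field $K$ in which $\infty$ is inert. Thus $K\subset\fqq((1/t))$, and an element $z\in K$ with $|z|\geq1$ lies in $\Fcal$ exactly when its leading coefficient is not in $\fq$.

The lattice $\Ocal$ is reduced, so $\Ocal=A+A\omega$ with $\omega\in\Fcal$. Let $e=\deg\omega$, let $u\in\fqq\setminus\fq$ be the leading coefficient of $\omega$, and let $f\in A[X]$ be the minimal polynomial of $\omega$. The conjugate $\bar\omega$ has leading term $u^qt^e$, so the discriminant $\delta=(\omega-\bar\omega)^2$ satisfies $\sqrt{|\delta|}=q^e$.

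If $e=0$, then $f\in\fq[X]$ and $\omega=u$. By Lemma \ref{size} and Theorem \ref{cm}, the only singular modulus of $\Ocal$ is then $j(u)=0$. \textit{We assume from now on that $e\geq1$.} Since units have absolute value 1, this gives $\Ocal^\times=\fq^\times$.

\heading{Admissible pairs}

For $a,b\in A$ with $a$ monic, put $z_{a,b}=(\omega-b)/a$ and $\Lambda_{a,b}=A+Az_{a,b}$. Expanding $f(az+b)=0$ shows that $z=z_{a,b}$ satisfies
\begin{equation}\label{quad}
az^2+f'(b)z+f(b)/a=0.
\end{equation}
The endomorphisms of $\Lambda_{a,b}$ are the elements $xz+y$ with $x,y\in A$ and $xz^2\in\Lambda_{a,b}$. By (\ref{quad}), the last condition says that $xf'(b)/a$ and $xf(b)/a^2$ lie in $A$. On the other hand, $xz+y\in\Ocal$ exactly when $a\mid x$. Hence $\End(\Lambda_{a,b})=\Ocal$ if and only if
\begin{equation}\label{adm}
a\mid f(b)\qquad\text{and}\qquad\gcd\big(a,\,f'(b),\,f(b)/a\big)=1.
\end{equation}
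Like the lattice $\Lambda_{a,b}$ itself, condition (\ref{adm}) depends on $b$ only modulo $a$.

\begin{defn}
A pair $(a,b)$ is \textit{admissible} if $a$ is monic, $|b|<|a|$ and (\ref{adm}) holds. Its \textit{degree} is $\deg a$. Let $\rho(a)$ be the number of admissible pairs with first entry $a$, and set
$$N(n)=\sum_{\substack{a\text{ monic}\\ \deg a=n}}\rho(a),\qquad S=\sum_{m=1}^eq^mN(e-m).$$
\end{defn}

Since $N(0)=1$, we have $S\geq q^e$.

\begin{lem}\label{classes}
For an admissible pair of degree $n\leq e$, the point $z_{a,b}$ lies in $\Fcal$ and has leading term $ut^{e-n}$. Among the admissible pairs of degree at most $e$, a homothety class of lattices with endomorphism ring $\Ocal$ is represented either by a single pair, of degree less than $e$, or by exactly $q+1$ pairs, all of degree $e$.
\end{lem}

\begin{proof}
The first assertion holds because $|b|<|a|\leq|\omega|$. In particular, these pairs give reduced lattices. Conversely, a reduced lattice $A+Az$ with endomorphism ring $\Ocal$ contains $\omega$, so $\omega=az+b$ with $a,b\in A$ and $a\neq 0$. The generator $z$ is unique up to scaling by $\fq^\times$ and translation by $A$, and exactly one choice makes $a$ monic and $|b|<|a|$. The pair $(a,b)$ is then admissible, and $|z|\geq1$ forces $\deg a\leq e$. So the admissible pairs of degree at most $e$ correspond bijectively to the reduced lattices with endomorphism ring $\Ocal$.

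The reduced lattices homothetic to $\Lambda=\Lambda_{a,b}$ are the $\lambda^{-1}\Lambda$, where $\lambda$ is a shortest vector of $\Lambda$. Two vectors give the same lattice exactly when their ratio lies in $\Ocal^\times=\fq^\times$. The number of shortest vectors is a homothety invariant. As $z_{a,b}\in\Fcal$, it equals $q-1$ if $\deg a<e$ and $q^2-1$ if $\deg a=e$.
\end{proof}

\begin{lem}[Liouville's inequality]\label{liou}
For an admissible pair of degree $e$, we have $|z_{a,b}-u|\geq q^{-e}$.
\end{lem}

\begin{proof}
Let $\bar z$ be the conjugate of $z=z_{a,b}$ over $k$. By (\ref{quad}),
$$a(u-z)(u-\bar z)=au^2+f'(b)u+f(b)/a\in\fqq[t].$$
This polynomial is not zero, for otherwise $z\in\fqq$ and $\Ocal=\fqq[t]$, contrary to $\Ocal^\times=\fq^\times$. So its absolute value is at least 1, while $|a|=q^e$ and $|u-\bar z|\leq1$.
\end{proof}

\heading{Comparing $N(e)$ with $S$}

Below, $P$ denotes a monic irreducible polynomial, $v_P$ is its valuation, and $i\geq1$.

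\begin{lem}\label{local}
Let $q\geq5$. For every $m\geq1$,
$$m\sum_{\deg P^i=m}\rho(P^i)\leq5q^m.$$
\end{lem}

\begin{proof}
We bound $\rho(P^i)$ by the number of roots of $f$ modulo $P^i$. Thus $\rho(P)\leq2$, and we claim that $\rho(P^i)\leq|P|^{i/2}$. Fix a root $b$, if there is one, and let $v=v_P(f'(b))$. Then $b+x$ is a root exactly when $P^i\mid x(x+f'(b))$. If $v\geq i/2$, this forces $v_P(x)\geq i/2$, which leaves at most $|P|^{i/2}$ residues. If $v<i/2$, one of the two factors has valuation at most $v$, so the other is divisible by $P^{i-v}$. This leaves at most $2|P|^v\leq2|P|^{(i-1)/2}\leq|P|^{i/2}$ residues, and the claim follows.

There are at most $q^d/d$ primes of degree $d$, and a power $P^i$ of degree $m$ with $i\geq2$ has $\deg P\leq m/2$. Therefore
$$m\sum_{\deg P^i=m}\rho(P^i)\leq2q^m+mq^{m/2}\sum_{1\leq d\leq m/2}\frac{q^d}{d}.$$
If $m=1$, the last sum is empty. Otherwise, the ratio of a term to the next one is at most $2/5$ for $d=1$ and at most $3/10$ for $d\geq2$. By induction, the sum is at most $3/2$ times its last term. As $q^x/x$ increases for $x\geq1$, the sum is at most $3q^{m/2}/m$.
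\end{proof}

\begin{prop}\label{key}
If $q\geq5$, then $eN(e)\leq5S$.
\end{prop}

\begin{proof}
Let $a_1,a_2$ be monic and coprime. If $b$ satisfies (\ref{adm}) for $a_1a_2$, then it does so for $a_1$ and for $a_2$. By the Chinese remainder theorem, $\rho(a_1a_2)\leq\rho(a_1)\rho(a_2)$. Now write $\deg a$ as the sum of the degrees of the prime powers exactly dividing $a$. By Lemma \ref{local},
\begin{align*}
eN(e)&=\sum_{\deg a=e}\rho(a)\sum_{P^i\|a}\deg P^i
\leq\sum_{\deg a=e}\ \sum_{P^i\|a}\deg(P^i)\,\rho(P^i)\,\rho(a/P^i)\\
&\leq\sum_{m=1}^e\Big(m\sum_{\deg P^i=m}\rho(P^i)\Big)N(e-m)\leq5S.\qedhere
\end{align*}
\end{proof}

\section{Bounding $\deg\Nm(J)$}

Let $J\neq0$ be a singular modulus with CM by an order $\Ocal$ in $K$.

\heading{Lower bound for $q\geq5$}

\begin{proof}[Proof of Theorem \ref{normthm}]
Suppose first that $\infty$ ramifies in $K$. By Lemma \ref{red}, every term of (\ref{norm}) is $\deg j(z)$ for some $z\in\Fcal\cap K$. The residue field of $K$ at $\infty$ is $\fq$. So if $|z|=1$, then $|z-c|<1$ for some $c\in\fq$, which is impossible in $\Fcal$. Hence $|z|>1$, and every term is positive by Lemma \ref{size}. This holds for all $q$.

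Suppose now that $\infty$ is inert, and use the notation of Section 3. Since $J\neq0$, we have $e\geq1$. By Lemma \ref{classes}, we may write (\ref{norm}) as a sum over admissible pairs, in which the pairs of degree less than $e$ have weight 1 and those of degree $e$ have weight $1/(q+1)$. By Lemma \ref{size}, a pair of degree $e-m$ with $m\geq1$ has $\deg j(z_{a,b})=q^{m+1}$, and a pair of degree $e$ has $\deg j(z_{a,b})=q+(q+1)\deg(z_{a,b}-u)$. So, still for all $q$,
\begin{equation}\label{exact}
\deg\Nm(J)=qS+\frac{q}{q+1}N(e)+\sum_{\substack{(a,b)\text{ admissible}\\ \deg a=e}}\deg(z_{a,b}-u).
\end{equation}
If $N(e)=0$, this equals $qS$. If $N(e)>0$, it exceeds $qS-eN(e)$ by Lemma \ref{liou}, and Proposition \ref{key} applies. In both cases,
$$\deg\Nm(J)>(q-5)S\geq(q-5)\sqrt{|\delta|}\geq0.$$
This proves both assertions.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{ranthm}]
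A unit $J$ is non-zero and has $\deg\Nm(J)=0$. By Theorem \ref{normthm}, no singular modulus has these properties when $q\geq5$. In particular, the set in Theorem \ref{ranthm} is empty.
\end{proof}

\begin{rem}
As a check on (\ref{exact}), let $q$ be odd and let $\delta$ be square-free of degree 2. Then $e=1$ and $S=q$. Also $N(1)=q+1$, the number of $\fq$-points of the affine conic $Y^2=\delta(t)$, and $\deg(z_{a,b}-u)=-1$ for each pair of degree 1. So $\deg\Nm(J)=q^2-1$. For $q=5$ and $\delta=2t^2+1$, this agrees with the norm $3(t+1)^{12}(t+4)^{12}$ computed in \cite{bpp}.
\end{rem}

\heading{Finiteness for $q\leq4$}

For $q\leq4$ we do not decide whether singular units exist. Their finiteness, however, follows from (\ref{exact}) and a rough count of the points very close to $u$. Counting such points is also a step in \cite{bhk} and \cite{aabp}. Nothing above depends on this supplement.

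\begin{thm}[Angl\`es--Armana--Bosser--Pazuki]
For every $q$, only finitely many singular moduli are units.
\end{thm}

\begin{proof}
As before, a unit $J$ has $\infty$ inert and $e\geq1$. All constants below depend only on $q$. For any $q$, the proof of Lemma \ref{local} gives $\rho(P)\leq2$ and $\rho(P^i)\leq2|P|^{i/2}$, and we have $\sum_{d\leq m/2}q^d/d=O(q^{m/2}/m)$. So Lemma \ref{local} and Proposition \ref{key} hold with some constant in place of 5. Fix $0<\epsilon<1$, depending only on $q$, such that $\epsilon eN(e)\leq S$.

Let $B$ be the number of admissible pairs of degree $e$ with $|z_{a,b}-u|<q^{-\epsilon e}$, that is, with $|\omega-au-b|<q^{(1-\epsilon)e}$. Write $\omega=\omega_1u+\omega_0$ with $\omega_0,\omega_1\in k_\infty$. Since $u\in\Fcal$, such a pair has $|\omega_0-b|<q^{(1-\epsilon)e}$, which leaves $O(q^{(1-\epsilon)e})$ values of $b$. For each of them, $a$ divides the non-zero polynomial $f(b)$ of degree $2e$, so the usual divisor bound leaves $O(q^{\epsilon e/2})$ values of $a$. Thus $B=O(q^{(1-\epsilon/2)e})$. By (\ref{exact}) and Lemma \ref{liou},
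$$0=\deg\Nm(J)\geq qS-\epsilon eN(e)-eB\geq(q-1)q^e-O\big(eq^{(1-\epsilon/2)e}\big).$$
Hence $e$ is bounded. The coefficients of $f$ have degree at most $2e$, so there are finitely many possible orders, each with finitely many singular moduli.
\end{proof}

\end{document}
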